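\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Spt}{\mathsf{Spt}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\Hz}{\mathsf H^0}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\perf}{\mathsf{perf}}
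\newcommand{\Map}{\mathsf{Map}}
\newcommand{\uMap}{\underline{\mathsf{Map}}}
\newcommand{\Mot}{\mathcal Mot}
\newcommand{\Efund}{\mathbf E^{\mathsf{fund}}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The fundamental isomorphism conjecture via $K_0$]{The fundamental isomorphism conjecture\\ via Grothendieck groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balmer and Tabuada reduced the isomorphism conjecture for the universal additive invariant to isomorphism conjectures for $K$-theory with coefficients. We prove their theorem by dimension shifting, without the co-representability or the universal property of higher $K$-theory. The same argument reduces the conjecture further, to the exactness of complexes of Grothendieck groups. Finally, we show that exactness fails for $\bbZ^2$ and its virtually cyclic subgroups.
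\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Isomorphism conjectures}
Fix a commutative ring $R$, a group $G$ and a family $\cF$ of subgroups of~$G$. Write $\Or(G)$ for the orbit category and $\Or(G,\cF)$ for its full subcategory on the orbits $G/H$ with $H\in\cF$. Linearizing the transport groupoid of an orbit $X$ gives an $R$-linear category $\cA_X=R[\overline X]$, which is functorial in~$X$; for $X=G/H$ it is Morita equivalent to the group ring~$RH$. A functor $E$ from the category $\dgcat$ of small dg categories over $R$ to a stable model category thus has a Davis--L\"uck \emph{assembly map}~\cite{DL}
\begin{equation}\label{eq:ass}
\hocolim_{X\in\Or(G,\cF)} E(\cA_X)\too E(\cA_{G/G}).
\end{equation}
If this is a weak equivalence, then $E$, or the functor $X\mapsto E(\cA_X)$, is said to have the \emph{$\cF$-assembly property}. The Farrell--Jones conjecture asserts this property for non-connective $K$-theory and the family of virtually cyclic subgroups.

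\subsection{The reduction to $K$-theory}
Many functors for which one asks this question are additive invariants (\S\,\ref{sub:add}). Tabuada~\cite{Duke} constructed a universal one, $\cU:\dgcat\to\Mot$, and Balmer and Tabuada~\cite{BT} call $\Efund(X)=\cU(\cA_X)$ the \emph{fundamental additive functor}. By universality, its assembly property implies that of every additive invariant. Their main theorem expresses this property through connective $K$-theory with coefficients in a dg category~$\cB$,
\[
K(\cA;\cB)=K\big(\rep(\cB,\cA)\big),
\]
where $\rep$ is the derived internal Hom. The finiteness conditions are recalled in~\S\,\ref{sub:dg}.

\begin{theorem}[{Balmer--Tabuada \cite[\S\,1.3]{BT}}]\label{thm:main}
For any $R$, $G$ and $\cF$, these three statements are equivalent.
\begin{enumerate}
\item $\Efund$ has the $\cF$-assembly property.
\item $K(-;\cB)$ has the $\cF$-assembly property whenever $\cB$ is homotopically finitely presented.
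\item $K(-;\cB)$ has the $\cF$-assembly property whenever $\cB$ is a strictly finite dg cell.
\end{enumerate}
\end{theorem}

The substance lies in $(3)\Rightarrow(1)$. In~\cite{BT} it is deduced from Tabuada's co-representability theorem \cite[Thm.~15.10]{Duke}, which identifies $K(\cA;\cB)$ with a mapping spectrum between the motives of $\cB$ and~$\cA$. That theorem and the closely related universal property of $K$-theory have since been treated with $\infty$-categories by Blumberg--Gepner--Tabuada~\cite{BGT}, Barwick~\cite{Barwick} and Hoyois--Scherotzke--Sibilla~\cite{HSS}. A short proof of the universal property is due to Hebestreit--Lachmann--Steimle~\cite{HLS}. All these routes analyze the $S_\bullet$- or the $Q$-construction in order to describe the maps out of higher $K$-theory. This raises two questions.

\medbreak
\noindent\textbf{Question A:} \textit{Can Theorem~\ref{thm:main} be proved without constructing any map out of higher $K$-theory?}
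\smallbreak
\noindent\textbf{Question B:} \textit{Is higher $K$-theory needed at all to test condition~\textup{(1)}?}

\subsection{A proof by dimension shifting}
The answer to Question~A is yes. We use three properties of $K$: it is additive, it is connective, and $\pi_0K$ is the Grothendieck group. The first is Waldhausen's theorem, which is already needed for $(1)\Rightarrow(2)$.

Here is the argument. The homotopy groups of an additive invariant are additive invariants with values in abelian groups. By Yoneda's lemma, any such invariant $N$ is a quotient of a sum of functors $K_0(-;\cB)$, and the kernel is an invariant of the same kind. Now consider the least degree in which the homology of the assembly cone is non-zero for some coefficients~$N$. By dimension shifting one may take $N=K_0(-;\cB)$. The resulting class lies in the corner of the skeletal spectral sequence for $K(-;\cB)$, so it survives, and this contradicts~(3).

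The same induction shows that Grothendieck groups suffice in Question~B.

\begin{theorem}[see \S\,\ref{se:proof}]\label{thm:K0}
The conditions of Theorem~\ref{thm:main} are also equivalent to:
\begin{enumerate}
\item[(4)] For every strictly finite dg cell $\cB$, the augmented bar complex
\[
\cdots\to\bigoplus_{X_0\to X_1}K_0(\cA_{X_0};\cB)\to\bigoplus_{X_0}K_0(\cA_{X_0};\cB)\to K_0(\cA_{G/G};\cB)\to0
\]
is exact. The sums run over chains of morphisms in $\Or(G,\cF)$.
\end{enumerate}
\end{theorem}

Condition (4) can be tested by hand. In Proposition~\ref{prop:Z2} we find that it fails for $G=\bbZ^2$ and the virtually cyclic subgroups, over any non-zero ring. So the ``Mamma Conjecture'' of \cite[\S\,1.3]{BT}, in its additive form and for that family, is false. We have not seen this example or Theorem~\ref{thm:K0} in the literature.

The ingredients are classical. The action of $K_0$ on additive invariants (Lemma~\ref{lem:yoneda}) is due to Tabuada \cite[\S\,6]{IMRN}, and the argument we give for it goes back to Waldhausen \cite[Prop.~1.3.2]{Wald}. It also appears in \cite[\S\,2]{HLS}, where the additivity of each single $K$-group is pointed out as well. The induction is a form of the method of acyclic models~\cite{EM}. It is close in spirit to the conservativity of Bondarko's weight complex~\cite{Bondarko}; a weight structure on motives of smooth proper dg categories was built in~\cite{Weight}, starting from the description of their morphisms by higher $K$-theory. Our contribution is to see that this induction can replace co-representability. Two formal lemmas, which we share with the proof in~\cite{BT}, are proved in Appendix~\ref{app}.

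\section{Dg categories and additive invariants}\label{se:recall}

This section lists the published results that we use. Keller~\cite{Keller} is a general reference.

\subsection{Dg categories}\label{sub:dg}
We give $\dgcat$ its derived Morita model structure~\cite{IMRN}. Filtered colimits preserve quasi-equivalences, so they are homotopy colimits. We write $\perf(\cA)$ for the dg category of cofibrant perfect $\cA$-modules; the Yoneda embedding $\cA\to\perf(\cA)$ is a Morita equivalence. The objects of $\rep(\cB,\cA)$ are the cofibrant $\cB^{\mathrm{op}}\otimes^{\bbL}\cA$-modules $Y$ such that $Y(b,-)$ is perfect for all $b\in\cB$. The category $\Hz(\rep(\cB,\cA))$ is triangulated and idempotent complete.

A dg category $\cB$ is \emph{homotopically finitely presented} if $\Map(\cB,-)$ commutes with filtered homotopy colimits. It is a \emph{strictly finite dg cell}, or \emph{finite cell} for short, if it is built from $\emptyset$ in finitely many steps, each of which freely adjoins either an object or a morphism whose differential is a given cycle. Finite cells are cofibrant, and they form a set up to isomorphism.

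\begin{itemize}
\item[(D1)] There are natural equivalences $\Map(\cD\otimes^{\bbL}\cB,\cA)\simeq\Map(\cD,\rep(\cB,\cA))$. Morphisms $\cB\to\cA$ in $\Ho(\dgcat)$ correspond, naturally in $\cA$, to isomorphism classes of objects of $\Hz(\rep(\cB,\cA))$. For $\cB$ cofibrant, the morphism attached to $Y$ is given by the dg functor $\cB\to\perf(\cA)$, $b\mapsto Y(b,-)$. See \cite[Cor.~4.8, Thm.~6.1, Cor.~6.4]{Toen} and \cite[Rem.~5.11]{IMRN}.
\item[(D2)] Finite cells are homotopically finitely presented, and every dg category is Morita equivalent to a filtered colimit of finite cells, namely the finite subcomplexes of a cellular resolution. See \cite[Prop.~2.2]{TV} and \cite[Ex.~5.1, Prop.~5.2]{Duke}.
\item[(D3)] Homotopically finitely presented dg categories are closed under $\otimes^{\bbL}$; see \cite[Thm.~3.3]{CT}.
\end{itemize}

\subsection{Additive invariants}\label{sub:add}
A sequence $\cA'\xrightarrow{I}\cA\xrightarrow{P}\cA''$ with $PI=0$ is \emph{exact} if it induces a Verdier quotient sequence of derived categories. It is \emph{split exact} if moreover, up to Morita equivalence, $I$ and $P$ have dg right adjoints $T$ and $S$ with $TI=\id$ and $PS=\id$ via the unit and counit.

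Let $\cM$ be a cofibrantly generated stable model category. A functor $E:\dgcat\to\cM$ is an \emph{additive invariant} if it sends Morita equivalences to weak equivalences, preserves filtered homotopy colimits and the zero object, and makes
\begin{equation}\label{eq:split}
[E(I)\ \ E(S)]:\ E(\cA')\oplus E(\cA'')\too E(\cA)
\end{equation}
invertible in $\Ho(\cM)$ for every split exact sequence.

\begin{itemize}
\item[(U)] The functor $\cU:\dgcat\to\Mot$ is an additive invariant. On associated derivators, any additive invariant $E$ is isomorphic to $\overline E\circ\cU$ for a morphism $\overline E:\HO(\Mot)\to\HO(\cM)$ that preserves homotopy colimits \cite[Thm.~15.4]{Duke}. This is the defining property of $\cU$, and it does not involve $K$-theory.
\item[(K)] Waldhausen's $K:\dgcat\to\Spt$ is an additive invariant with connective values, and $\pi_0K(\cA)$ is the Grothendieck group of $\Hz(\perf(\cA))$. See \cite[\S\S\,1.3--1.4]{Wald} and \cite[Ex.~15.6]{Duke}.
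\end{itemize}

We put $K_q(-;\cB)=\pi_qK(-;\cB)$. Thus $K_0(\cA;\cB)$ is the Grothendieck group of the triangulated category $\Hz(\rep(\cB,\cA))$. For $\cB$ homotopically finitely presented, $K(-;\cB)$ is an additive invariant (Lemma~\ref{lem:coef}).

\section{Discrete invariants}\label{se:discrete}

We now pass from spectra to abelian groups, where kernels are available.

\subsection{Generators}
\begin{definition}
A \emph{discrete invariant} is a functor $N:\dgcat\to\Ab$ that inverts Morita equivalences, preserves filtered colimits and the zero object, and makes the map~\eqref{eq:split} bijective for every split exact sequence.
\end{definition}

If $E:\dgcat\to\Spt$ is an additive invariant, then each $\pi_qE$ is a discrete invariant. Direct sums of discrete invariants are discrete invariants. So are kernels of natural transformations between them, because kernels in $\Ab$ commute with direct sums and filtered colimits.

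\begin{lemma}[Waldhausen, Tabuada]\label{lem:yoneda}
Let $N$ be a discrete invariant, $\cB$ a finite cell and $x\in N(\cB)$. There is a natural transformation $\hat x:K_0(-;\cB)\to N$ such that $\hat x([f])=N(f)(x)$ for every $f:\cB\to\cA$ in $\Ho(\dgcat)$.
\end{lemma}

\begin{proof}
By (D1) the formula defines $\hat x$ on generators, naturally in $\cA$. We must check that $N(Y)=N(Y')+N(Y'')$ for every distinguished triangle $Y'\to Y\to Y''\to Y'[1]$ in $\Hz(\rep(\cB,\cA))$.

Let $\cE$ be the dg category of short exact sequences $M'\to M\to M''$ in $\perf(\cA)$ that split as sequences of graded modules. Its morphisms are the triples of graded maps that commute with the arrows. Let $T,Q,P:\cE\to\perf(\cA)$ pick out the first, middle and last term, and put
\[
I(M)=(M\xrightarrow{\id}M\to0),\qquad S(M)=(0\to M\xrightarrow{\id}M).
\]
Then $T$ is right adjoint to $I$, $S$ is right adjoint to $P$, and
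\[
TI=QI=\id,\quad PI=0,\qquad\quad PS=QS=\id,\quad TS=0.
\]
Shifts and cones exist in $\cE$ and are formed termwise. Each object $e$ lies in a graded split sequence $ITe\to e\to SPe$, hence in a distinguished triangle. So $I$ and $P$ form a split exact sequence, and the images of $N(I)$ and $N(S)$ generate $N(\cE)$. By the displayed relations, $N(Q)$ agrees with $N(T)+N(P)$ on both images. Therefore $N(Q)=N(T)+N(P)$.

Using a mapping cylinder, we may assume that the given triangle comes from a graded split exact sequence of bimodules. Evaluation at the objects of $\cB$ turns this sequence into a dg functor $V:\cB\to\cE$ with $TV=Y'$, $QV=Y$ and $PV=Y''$. Composing the last identity with $N(V)$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:gen}
Every discrete invariant $N$ fits in an objectwise exact sequence of discrete invariants
\[
0\too N'\too\bigoplus_jK_0(-;\cB_j)\too N\too0
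\]
in which each $\cB_j$ is a finite cell.
\end{proposition}

\begin{proof}
Take the sum of the maps $\hat x$ over all pairs $(\cB,x)$, where $\cB$ runs through the finite cells up to isomorphism and $x\in N(\cB)$. By (D2), every element of $N(\cA)$ has the form $N(f)(x)$ for such a pair and some $f:\cB\to\cA$. So the sum is surjective, and we let $N'$ be its kernel.
\end{proof}

\subsection{The cone of the assembly map}
For a functor $N:\dgcat\to\Ab$, let $C_*(N)$ be the augmented bar complex
\[
C_0(N)=N(\cA_{G/G}),\qquad C_p(N)=\bigoplus_{X_0\to\cdots\to X_{p-1}}N(\cA_{X_0})\quad(p\ge1),
\]
with sums over chains in $\Or(G,\cF)$. The differential $C_1\to C_0$ is induced by the maps $X_0\to G/G$, and the others are the alternating sums of faces. Write $\cH_p(N)$ for the homology, which vanishes for $p<0$. The functor $C_*$ is exact and commutes with direct sums. Hence $\cH_*$ has long exact sequences and commutes with direct sums.

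For $E:\dgcat\to\Spt$, let $\Cone(E)$ be the homotopy cofiber of~\eqref{eq:ass}. We use the standard, strongly convergent spectral sequence (compare \cite[Thm.~4.7]{DL})
\begin{equation}\label{eq:ss}
\mathsf E^2_{p,q}=\cH_p(\pi_qE)\ \Longrightarrow\ \pi_{p+q}\Cone(E),\qquad d^r:\mathsf E^r_{p,q}\to\mathsf E^r_{p-r,q+r-1}.
\end{equation}
To obtain it, write the homotopy colimit as the fat realization of the simplicial spectrum $[m]\mapsto\bigvee_{X_0\to\cdots\to X_m}E(\cA_{X_0})$. For $p\geq0$, let $F_p$ be the cone of the assembly map restricted to the $(p-1)$-skeleton, and let $F_{-1}=*$. Then $\pi_{p+q}(F_p/F_{p-1})=C_p(\pi_qE)$, and $d^1$ is the bar differential up to sign. The filtration is bounded below and exhaustive, so convergence requires no connectivity assumption on $E$; see \cite[Thm.~6.1]{Boardman}.

\section{Reduction to Grothendieck groups}\label{se:proof}

\subsection{The induction}
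\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:K0}]
We add one more condition to the list:
\begin{enumerate}
\item[(5)] $\cH_*(N)=0$ for every discrete invariant $N$.
\end{enumerate}

$(1)\Rightarrow(2)$. For any additive invariant $E$, the morphism $\overline E$ of (U) carries the assembly map of $\cU$ to that of~$E$. So (1) gives the $\cF$-assembly property for every additive invariant, in particular for $K(-;\cB)$.

\smallbreak
$(2)\Rightarrow(3)$ follows from (D2), and $(5)\Rightarrow(4)$ is the case $N=K_0(-;\cB)$.

\smallbreak
$(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$. Let $n\ge0$, and suppose inductively that $\cH_p$ vanishes on all discrete invariants for $p<n$. This holds trivially for $n=0$. We claim that
\[
\cH_n\big(K_0(-;\cB)\big)=0\qquad\text{for every finite cell }\cB.
\]
Under (4) this is the hypothesis. Under (3), consider~\eqref{eq:ss} for $E=K(-;\cB)$. The term $\mathsf E^2_{p,q}$ is zero for $q<0$, since $K$ is connective. It is zero for $p<n$, since each $K_q(-;\cB)$ is a discrete invariant. Hence the corner term $\mathsf E^2_{n,0}=\cH_n(K_0(-;\cB))$ is isomorphic to $\pi_n\Cone(K(-;\cB))$, which vanishes by~(3).

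Now let $N$ be any discrete invariant. Proposition~\ref{prop:gen} gives an exact sequence
\[
\bigoplus_j\cH_n\big(K_0(-;\cB_j)\big)\too\cH_n(N)\too\cH_{n-1}(N').
\]
The left term is zero by the claim, and the right term by the inductive hypothesis. Thus $\cH_n(N)=0$, which completes the induction.

\smallbreak
$(5)\Rightarrow(1)$. By~\eqref{eq:ss}, every additive invariant with values in spectra has the $\cF$-assembly property. The evaluation functors $\ev_\cD:\Mot\to\Spt$ of Lemma~\ref{lem:ev} preserve homotopy colimits. So $\ev_\cD\circ\,\cU$ is such an invariant, and its assembly map is the image under $\ev_\cD$ of the assembly map of~$\cU$. Since the $\ev_\cD$ jointly detect weak equivalences, (1) follows.
\end{proof}

\begin{remark}
No property of the orbit category was used, so both theorems hold for any cocone on a small diagram of dg categories. Also, $K$ may be replaced by any connective additive invariant whose $\pi_0$ is naturally isomorphic to $K_0$, for example by any Postnikov truncation $\tau_{\le m}K$ with $m\geq 0$.
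\end{remark}

\subsection{An example}
The following application is not needed for the proof above.

\begin{proposition}\label{prop:Z2}
Let $R\neq0$, let $G=\bbZ^2$, and let $\cF$ be the family of virtually cyclic subgroups. Then $\Efund$ does not have the $\cF$-assembly property.
\end{proposition}

\begin{proof}
The polynomial algebra $\cB=R[t]$, with $t$ in degree zero, is a finite cell. We show that $\cH_0(K_0(-;\cB))\ne0$, so that (4) fails.

Let $a,b$ be a basis of $G$, written multiplicatively. Choose a residue field $k$ of $R$, and put $L=k(a,b)$ and $\lambda=a+b$. An object $M$ of $\rep(\cB,RG)$ is a complex of $RG[t]$-modules that is perfect over $RG$. Hence $H^*(M\otimes^{\bbL}_{RG}L)$ is a finite-dimensional graded $L$-vector space with an endomorphism~$t$. Let $\chi(M)$ be the Euler characteristic of its generalized $\lambda$-eigenspace. Taking generalized eigenspaces is exact, so $\chi$ is a homomorphism $K_0(RG;\cB)\to\bbZ$. It takes the value $1$ on the module $RG$ with $t$ acting as $a+b$.

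Every $H\in\cF$ is cyclic, say generated by $h=a^mb^n$. If $M$ is induced from $RH$, then $H^*(M\otimes^{\bbL}_{RG}L)$ and its endomorphism are defined over the subfield $k(h)$, so the eigenvalues of $t$ are algebraic over $k(h)$. But $\lambda$ is transcendental over $k(h)$. This is clear if $h=1$. Otherwise $h=a^m(\lambda-a)^n$ is a non-constant rational function of $a$ over $k(\lambda)$. Then $L$ is algebraic over $k(\lambda,h)$, and so $\lambda$ and $h$ are algebraically independent. Thus $\chi$ vanishes on all classes induced from members of $\cF$, and these classes do not generate $K_0(RG;\cB)$.
\end{proof}

The example has no bearing on the Farrell--Jones conjecture itself, or on its versions for \emph{localizing} invariants. For positive results on the latter, see Bunke--Kasprowski--Winges~\cite{BKW} and Reis~\cite{Reis}.

\appendix
\section{Two formal lemmas}\label{app}

These facts correspond to \cite[\S\,4.6 and \S\,5.2]{BT}. We include proofs so that nothing above depends on that article.

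\subsection{Coefficients}
\begin{lemma}\label{lem:coef}
If $\cB$ is homotopically finitely presented, then $K(-;\cB)$ is an additive invariant.
\end{lemma}

\begin{proof}
The functor $\rep(\cB,-)$ preserves Morita equivalences and the zero object. By (K), it remains to treat filtered homotopy colimits and split exact sequences.

For a filtered diagram $(\cA_i)$, consider $\hocolim_i\rep(\cB,\cA_i)\to\rep(\cB,\hocolim_i\cA_i)$. By (D1) and (D3), this map induces an equivalence on $\Map(\cD,-)$ for every homotopically finitely presented~$\cD$. By (D2) it then does so for every $\cD$, so it is invertible.

Given a split exact sequence, composition with $I,T,P,S$ gives functors between the categories $\Hz(\rep(\cB,-))$ that satisfy the same adjunctions and relations. So $I$ and $S$ remain fully faithful, and there are no non-zero morphisms from the image of $I$ to that of~$S$. For a bimodule $Y$, the cone of $ITY\to Y$ maps isomorphically to $SPY$, as one checks at each object of~$\cB$. The two images therefore form a semi-orthogonal decomposition. Up to Morita equivalence this is a split exact sequence: keep only the objects of the two pieces, replace the acyclic morphism complexes from the first piece to the second by zero, and let $T$ and $P$ be the projections.
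\end{proof}

\subsection{Evaluation}
\begin{lemma}\label{lem:ev}
There is a set of functors $\ev_\cD:\Mot\to\Spt$ that preserve weak equivalences and homotopy colimits, and that jointly detect weak equivalences.
\end{lemma}

\begin{proof}
We unwind the construction in \cite[\S\S\,14--15]{Duke}. The objects of $\Mot$ are the presheaves of spectra on a certain small category, and the cofibrations are the projective ones. The fibrant objects are the presheaves of $\Omega$-spectra whose levels are local with respect to a set $W$ of maps between homotopically finitely presented pointed simplicial presheaves. (The model of~\cite{BT} has the same cofibrations and fibrant objects.) For a presheaf $F$ of $\Omega$-spectra, locality means that the mapping spectrum $\uMap(Z,F)$ is contractible whenever $Z$ is the suspension spectrum of the cone of a map in~$W$.

Each such $Z$ is compact among presheaves of spectra, so $\uMap(Z,-)$ commutes with objectwise homotopy colimits. Hence an objectwise homotopy colimit of local presheaves is local. It follows that, for fibrant objects of $\Mot$, both homotopy colimits and weak equivalences are determined objectwise. For $\cD$ in the indexing category, let $\ev_\cD$ be fibrant replacement followed by evaluation at~$\cD$.
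\end{proof}

\end{document}
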